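\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{obs}{Remark}

\begin{document}

\title{The Evolutionary Robustness of Cooperation\\ under Persistent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how large the basin of attraction of a strategy can be, against every finite set of invaders, in a repeated prisoners' dilemma with discount factor $\de$ and mistake probability $\e$. For patient players the answer is of order $\min\{1,\sqrt{(1-\de)/\e}\}$. At a fixed level of noise, therefore, no strategy has a uniformly large basin. Strategies with basins of the largest order are nevertheless almost efficient after every history, and they are neither symmetric nor of bounded complexity. We also find the order of the largest basin in generic symmetric two-player games with imperfect public monitoring of pairwise full rank. It is $\sqrt{1-\de}$ in social dilemmas and constant in all other games whose repetition admits a pure equilibrium.
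\end{abstract}

\section{Introduction}

Repeated games explain how self-interested agents can cooperate, but they also explain almost any other behavior. One way to choose among equilibria is to ask which of them can repel a sizeable invasion. Fudenberg and Maskin (1990, 1993) and Dal B\'o and Pujals (2012) show that this test favors cooperation when players are patient and make mistakes. In their work, however, mistakes vanish faster than impatience does. With discount factor $\de$ and mistake probability $\e$, the existence theorems of Dal B\'o and Pujals assume $\e=O((1-\de)^2)$. If $\de$ is read as a continuation probability, almost every match is then free of mistakes.

We study what happens when mistakes are common. Let $b^*$ be the size of the largest invasion that some strategy repels under the replicator dynamics, whatever the finite set of invaders. The strategy may be arbitrarily complex and may depend on $\de$ and $\e$. Our main result is that, in every prisoners' dilemma in which mutual cooperation is the efficient outcome,
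\[
c\,\min\Big\{1,\sqrt{\tfrac{1-\de}{\e}}\Big\}\;\le\; b^*\;\le\; C\,\min\Big\{1,\sqrt{\tfrac{1-\de}{\e}}\Big\}
\]
for all $\de$ close to one and all $\e$ bounded away from $1/2$, with positive constants independent of $\de$ and $\e$. The ratio $\e/(1-\de)$ is the expected number of mistakes that a player makes in a match. Uniformly large basins exist if and only if this number stays bounded. At any fixed level of noise, the usual test rejects every strategy.

Selection survives if basins are compared with one another. At a fixed level of noise, a strategy that is inefficient after some history has a basin of order at most $(1-\de)\log\frac1{1-\de}$, far below the attainable $\sqrt{1-\de}$. The same bound holds for symmetric strategies and for automata of a fixed size, so it holds for win-stay-lose-shift and for trigger strategies. The strategies that attain the larger order keep an account of who has erred, and they interrupt cooperation only rarely.

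We prove these results for symmetric two-player games with general public signals, and this yields a classification. Under fixed monitoring of pairwise full rank, a generic game either has no pure equilibrium, or has $b^*$ of order $\sqrt{1-\de}$, or has $b^*$ bounded away from zero. The second case is exactly that of social dilemmas. In both of the last two cases, strategies with basins of the largest order are asymptotically efficient.

The main new tool is a secret handshake that works in noise. A handshake requires deviations, and the incumbent can punish deviations harshly. We show that it cannot do so in most periods, since harsh punishments are also set off by accident. Mutants can therefore wait for periods in which little is at stake and identify each other there by a sequential test. The cost of doing so is proportional to the incumbent's own inefficiency, however small that is.

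There is a large literature on evolution in repeated games. Boyd and Lorberbaum (1987) show that no pure strategy is evolutionarily stable without mistakes, and Boyd (1989) shows that mistakes restore stability. Bendor and Swistak (1997) study the sizes of invasions without noise, and Garc\'ia and van Veelen (2016) study indirect invasions. Nowak (2026) reports simulations in which strategies of short memory reach efficiency at low noise. The closest papers are those of Fudenberg and Maskin and of Dal B\'o and Pujals. We use three ideas from this tradition: the secret handshake of Robson (1990), Fudenberg and Maskin's invasion at the worst history, and Dal B\'o and Pujals's decomposition of payoffs at the first deviation.

We also draw on the theory of imperfect monitoring. Our constructions use self-generation (Abreu, Pearce and Stacchetti 1990) and transfers along tangent lines (Fudenberg, Levine and Maskin 1994). H\"orner and Takahashi (2016) find the rate $\sqrt{1-\de}$ for the convergence of equilibrium payoffs, and Sugaya and Wolitzky (2023) bound incentives by the variance of payoffs. Lemma~\ref{minloss} below is a bound of their kind. These papers concern payoffs and do not consider invasions.

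\section{Model and definitions}

\subsection{Repeated games with noise}

Two agents repeatedly play a symmetric game with a finite action set $A$, $|A|\ge2$. The expected stage payoff from $a_1$ against $a_2$ is $u(a_1,a_2)$, scaled so that $|u|\le1$. For a profile $a=(a_1,a_2)$ we write $\hat a=(a_2,a_1)$ and $g(a)=(u(a),u(\hat a))$. A \emph{deviation} from $a$ is a profile that differs from it in exactly one coordinate.

After each period a public signal $y$ in a finite set $Y$ is drawn with probability $\pi(y|a)>0$. We write $E_a$ for the corresponding expectation. Player 1 sees the signal as $y$ and player 2 as its mirror image $\hat y$, where $y\mapsto\hat y$ is an involution and $\pi(\hat y|\hat a)=\pi(y|a)$.

\begin{defi}\label{noise}
Fix $B\ge1$. The signals have noise level $\e\in(0,1]$ if the following hold at every profile $a$.
\begin{enumerate}
\item[(i)] There are scores $f_1^a,f_2^a:Y\to[-B,B]$ with $E_af_i^a=0$ and $E_a(f_i^a)^2\le B\e$ such that, for every deviation $a'$, $E_{a'}f_i^a$ is $1$ if the deviator is $i$ and $0$ otherwise.
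\item[(ii)] $\pi(y|a')\le (B/\e)\,\pi(y|a)$ for every deviation $a'$ and every $y$.
\end{enumerate}
\end{defi}

By symmetry we may take $f_2^{\hat a}(\hat y)=f_1^a(y)$. The definition covers two settings.

\emph{Trembles.} Let $A=\{\sC,\sD\}$. Each chosen action is reversed independently with probability $\e\le\e_0<1/2$, and $y$ is the pair of implemented actions. This is the model of Dal B\'o and Pujals. Take $f_i^a(y)=(\one\{y_i\ne a_i\}-\e)/(1-2\e)$ and $B=(1-2\e_0)^{-2}$.

\emph{Fixed monitoring.} Let $\pi$ have pairwise full rank: for every $a$, the distributions generated by $a$ and by its deviations are linearly independent. Then scores exist by linear algebra, and the definition holds with $\e=1$ and a large $B$.

\medskip
Let $2R=\max_a(g_1(a)+g_2(a))$, and call the maximizers \emph{efficient}. The \emph{loss} of a payoff vector $v$ is $\ell(v)=2R-v_1-v_2$. Let $\underline u=\min_{a_2}\max_{a_1}u(a_1,a_2)$. The game is \emph{generic} if the entries of $u$ are distinct, the efficient profile is unique up to mirror image, and $R\ne\underline u$ unless that profile is a symmetric Nash equilibrium.

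\begin{defi}
A social dilemma is a generic game with $R>\underline u$ whose efficient profile is symmetric and is not a Nash equilibrium.
\end{defi}

In a social dilemma we call the efficient profile $(\sC,\sC)$, the best reply to $\sC$ is called $\sD$, and $(T,S)=g(\sD,\sC)$. Thus $T>R$ and $T+S<2R$. Since the efficient profile is unique, there are $\ell_0>0$ and $\Lambda\ge1$ with
\begin{equation}\label{vertex}
\ell(g(a))\ge\ell_0\ \text{ for } a\ne(\sC,\sC),\qquad |v_i-R|\le\Lambda\,\ell(v)\ \text{ for all feasible } v .
\end{equation}

Throughout, $\ga=1-\de$ and $\de\ge\de_0\ge3/4$. The threshold $\de_0<1$ and the positive constants $c,C$, which may change from line to line, depend only on $B$ and on the stage game unless we say otherwise. They depend on the game through finitely many strict inequalities, so they can be chosen uniformly over a compact set of social dilemmas. This covers the prisoners' dilemma with trembles, whose expected payoffs for $\e\in[0,\e_0]$ form such a set.\footnote{Let the realized payoffs satisfy $T_0>R_0>P_0>S_0$ and $2R_0>T_0+S_0$. After division by $1-2\e$, the expected differences $T-R$, $R-P$, $P-S$ and $2R-T-S$ are $(1-\e)(T_0-R_0)+\e(P_0-S_0)$, $R_0-P_0$, $(1-\e)(P_0-S_0)+\e(T_0-R_0)$ and $(1-2\e)(2R_0-T_0-S_0)+2\e(R_0-P_0)$. All are positive.}

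\subsection{Replicator dynamics and the size of a basin}

A history $h$ is a finite sequence of signals, and $\hat h$ is its mirror image. It is \emph{asymmetric} if $h\ne\hat h$, and then so are all its successors. A strategy $s$ maps histories to actions. When $s$ meets $s'$, the profile at $h$ is $(s(h),s'(\hat h))$, and $s$ earns $U(s,s')=\ga E\sum_{t\ge0}\de^tg_1(a_t)$.

Given a finite set of strategies $s_1,\dots,s_n$ with population shares $x_1,\dots,x_n$, the replicator dynamics are
\[
\dot x_i=x_i\Big[\sum_jU(s_i,s_j)x_j-\sum_{j,k}U(s_k,s_j)x_kx_j\Big].
\]

\begin{defi}
The basin size $b(s)$ is the supremum of the $K\in[0,1]$ such that, in every finite set of strategies containing $s$, the dynamics converge to $s$ whenever the other strategies start with total share less than $K$. We put $b^*=\sup_s b(s)$.
\end{defi}

Our upper bounds use a single invader. Our lower bounds hold against all finite sets and give monotone convergence. Both therefore apply also to the local basins of Dal B\'o and Pujals.

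\subsection{Continuation payoffs and invasions}

Fix an incumbent strategy $s$. Let $a(h)=(s(h),s(\hat h))$, let $V(h)\in\RR^2$ be the continuation payoffs when both players follow $s$, and write $\ell(h)=\ell(V(h))$. The effect of playing $a'$ once at $h$ is
\[
\De(h,a')=\ga g(a')+\de E_{a'}V(hy)-V(h),
\]
which is zero for $a'=a(h)$. Consider any play starting at $h$, with time counted from $h$, and a stopping time $\tau\le\infty$ at which its continuation payoff is $V'$. By telescoping, its payoff vector is
\begin{equation}\label{tele}
V(h)+E\Big[\sum_{t<\tau}\de^t\De(h_t,a_t)+\de^\tau\big(V'-V(h_\tau)\big)\Big].
\end{equation}

Given continuation strategies $\sigma_1,\sigma_2$ for the two players at $h$, let $P^{11}$ be the law of play when both are used. Let $P^{10}$ be the law when player 1 uses $\sigma_1$ and player 2 follows $s$, and define $P^{01}$ and $P^{00}$ likewise. The corresponding payoff vectors are $V^{11},V^{10},V^{01}$ and $V^{00}=V(h)$. With $\|\cdot\|$ the sum of absolute values, define the \emph{gain} and the \emph{disturbance} by
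\[
G=\ell(V^{00})-\ell(V^{11}),\qquad \Xi=\|V^{10}-V^{00}\|+\|V^{01}-V^{00}\| .
\]

\begin{lem}\label{invade}
If $K=b(s)>0$, then $(s,s)$ is a Nash equilibrium after every history. At every asymmetric history, all $\sigma_1,\sigma_2$ satisfy
\begin{equation}\label{key}
K\big[V_1^{11}+V_2^{11}-V_1^{01}-V_2^{10}\big]\le (V_1^{00}-V_1^{10})+(V_2^{00}-V_2^{01}),
\end{equation}
and consequently $KG\le\Xi$.
\end{lem}

\begin{proof}
Against a single invader $s'$, convergence requires
\[
x\,[U(s',s')-U(s,s')]\le(1-x)\,[U(s,s)-U(s',s)]
\]
for $0<x<K$, and by continuity for $x=0$ and $x=K$. The case $x=0$ gives Nash equilibrium, which holds after every history because all histories have positive probability.

Let $h$ be asymmetric, of length $t$. Let $s'$ act as $\sigma_1$ after seeing $h$, as $\sigma_2$ after seeing $\hat h$, and as $s$ elsewhere. In every match between these strategies, $h$ and $\hat h$ have the same probability $p>0$. The two brackets above are then $\de^tp$ times the bracket and the right side of (\ref{key}), respectively. The right side is nonnegative, so $x=K$ gives (\ref{key}). Adding $K(V_1^{01}-V_1^{00}+V_2^{10}-V_2^{00})$ to both sides gives $KG\le\Xi$.
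\end{proof}

We will also use the Azuma--Hoeffding inequality in the following form. If $Z$ is a sum of $j$ martingale differences, each confined to an interval of length $2B$, then for $z\ge0$
\begin{equation}\label{azuma}
P(Z\ge z)\le\exp\big(-z^2/(2jB^2)\big).
\end{equation}

\section{The cost of noise}

We begin with the negative half of the main result.

\begin{teo}\label{upper}
In a social dilemma, every strategy satisfies $b(s)\le C\sqrt{(1-\de)/\e}$.
\end{teo}

\begin{cor}
In the prisoners' dilemma with trembles, $b^*\to0$ whenever $\de\to1$ and $\e/(1-\de)\to\infty$. In particular, no strategy has a uniformly large basin when the probability of mistakes is held fixed.
\end{cor}

The proof is in Section~\ref{pf-upper}. To see the idea, suppose the incumbent's loss is about $\ell$, so that continuation payoffs stay within distance of order $\ell$ from $(R,R)$. Suppose also that a deviation typically moves them by $\theta$. Accidents then produce a variance of order $\e\theta^2$ per period, over about $1/\ga$ periods. This is compatible with staying in so small a region only if $\theta$ is at most of order $\ell\sqrt{\ga/\e}$.

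A mutant can therefore signal at a cost of order $\ell\sqrt{\ga/\e}$, and it gains $\ell$ when it meets another mutant. The loss cancels from the comparison, so making the incumbent more efficient does not protect it. Remark~\ref{mixed} in the Appendix shows that randomization does not protect it either.

\section{Efficiency and the order of the basin}

\subsection{Inefficient strategies}

Since all basins shrink, we compare the rates at which they do so.

\begin{teo}\label{eff}
In a social dilemma, every strategy $s$ and every history $h$ satisfy
\[
b(s)\,\ell(h)\le C\,\ga\log(1/\ga).
\]
\end{teo}

The invasion starts where one player's payoff is lowest. That player can signal cheaply, because no worse continuation is available to punish her.

\begin{proof}
Assume $K=b(s)>0$. Let $\underline v$ be the infimum of $V_1$ over asymmetric histories, and choose an asymmetric $h$ with $V_1(h)\le\underline v+\ga$. Put $N=\lceil8B^2\log(1/\ga)\rceil$.

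For $N$ periods, $\sigma_1$ deviates from $s$ and $\sigma_2$ follows $s$. Player 1 passes if her scores $f_1^{a(h_t)}(y_t)$ sum to at least $N/2$. If she passes, player 2 takes the same test in the next $N$ periods. If both pass, both play $\sC$ forever. After a failure, both follow $s$ forever. By (\ref{azuma}), a player who deviates fails with probability at most $\ga$, and a player who follows $s$ passes with probability at most $\ga$. Hence
\[
\|V^{01}-V^{00}\|\le4\ga,\qquad \underline v-CN\ga\le V_1^{10}\le V_1^{00}\le\underline v+\ga,\qquad \ell(V^{11})\le CN\ga .
\]
The right side of (\ref{key}) is thus at most $CN\ga$, and the bracket on the left is at least $\ell(V^{10})-CN\ga$. So $\ell(V^{10})\le CN\ga/K$, and (\ref{vertex}) gives
\[
R-\underline v\le R-V_1^{10}+\ga\le CN\ga/K .
\]

At a symmetric history the prescribed profile $a$ is symmetric. If player 1 deviates, $f_1^a(y)-f_1^a(\hat y)$ has mean one, so $y\ne\hat y$ with probability at least $1/(2B)$. By deviating until this happens she secures $\underline v-4B\ga$. Hence $V_1\ge R-CN\ga/K$ at all histories. The same holds for $V_2(h)=V_1(\hat h)$.
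\end{proof}

The bound does not involve $\e$. Letting $\e\to0$ and then $\de\to1$, it also removes the symmetry assumption from the efficiency theorem of Dal B\'o and Pujals.

\subsection{Symmetric strategies and finite automata}

A strategy is \emph{symmetric} if $s(h)=s(\hat h)$ for all $h$. It has $k$ \emph{states} if it has at most $k$ distinct continuation strategies.

\begin{teo}\label{simple}
In a social dilemma, $b(s)\le C\ga\log(1/\ga)/\e$ if $s$ is symmetric, and $b(s)\le Ck\ga\log(1/\ga)/\e$ if $s$ has $k$ states.
\end{teo}

The proof is in Section~\ref{pf-simple}. A symmetric strategy answers a mistake by hurting both players, so it loses at least $c\e$. This is the inefficiency familiar from Radner, Myerson and Maskin (1986) and Abreu, Milgrom and Pearce (1991). An automaton can postpone punishment, but with $k$ states it still loses $c\e/k$ after some history.

\section{A sufficient condition for a large basin}

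The next result bounds the basin against all finite sets of invaders using only one-period deviations.

\begin{teo}\label{suff}
Suppose there are $\beta,L>0$ and $\bar\ell\ge0$ such that, at every history $h$, $\ell(h)\le\bar\ell$ and every deviation $a'$ from $a(h)$ by a player $i$ satisfies
\begin{equation}\label{margin}
\De_i(h,a')\le-\beta\ga,\qquad \De_j(h,a')\ge-L\ga\quad(j\ne i).
\end{equation}
Then $b(s)\ge\beta\ga/\big((\beta+L)\ga+\bar\ell\,\big)$.
\end{teo}

\begin{proof}
For $\sigma\ne s$, let $\nu(\sigma)=E\sum_t\de^t\one\{\sigma(h_t)\ne s(h_t)\}$, computed when $\sigma$ meets $s$. It is positive by full support. By (\ref{tele}),
\[
U(\sigma,s)\le U(s,s)-\beta\ga\,\nu(\sigma),\qquad U(s,\sigma)\ge U(s,s)-L\ga\,\nu(\sigma).
\]
When $\sigma$ meets $\sigma'$, let $\tau$ be the first period in which either departs from $s$. Until then play has the same law as under $(s,s)$, so $E\de^\tau\le\nu(\sigma)+\nu(\sigma')$. From $\tau$ on the pair earns at most $2R$. Therefore
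\[
U(\sigma,\sigma')+U(\sigma',\sigma)\le2U(s,s)+\bar\ell\,\big(\nu(\sigma)+\nu(\sigma')\big).
\]
Let the invaders have total share $x$ and composition $\mu$, and extend $U$ and $\nu$ linearly. Averaging gives $U(\mu,\mu)\le U(s,s)+\bar\ell\,\nu(\mu)$. Hence
\begin{align*}
\dot x&=-x(1-x)\big\{(1-x)[U(s,s)-U(\mu,s)]+x[U(s,\mu)-U(\mu,\mu)]\big\}\\
&\le-x(1-x)\,\nu(\mu)\,\big\{(1-x)\beta\ga-x(L\ga+\bar\ell\,)\big\}.
\end{align*}
The last factor is positive below the stated bound, and $\nu(\mu)$ is bounded away from zero on a finite set of invaders. So $x$ decreases to zero.
\end{proof}

\section{Strategies with the largest basins}

\subsection{Social dilemmas}

Consider first win-stay-lose-shift in the prisoners' dilemma with trembles. It cooperates at the start and whenever the last two implemented actions agreed. With $P=u(\sD,\sD)$, its two states differ in value by $\ga(R-P)$, and a deviation lowers the probability of the good state by $(1-2\e)^2$. So (\ref{margin}) holds if $2R>T+P$ for the realized payoffs and $\e$ and $\ga$ are small. The loss is at most $C(\ga+\e)$, and Theorem~\ref{suff} gives a basin of at least $c\ga/(\ga+\e)$. By Theorem~\ref{simple} this is the right order up to a logarithm. When mistakes are frequent one can do much better.

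\begin{teo}\label{law}
In a social dilemma there is a strategy that satisfies (\ref{margin}), with constants independent of $\de$ and $\e$, and has loss at most $C(\ga+\sqrt{\e\ga})$ after every history. Consequently
\[
c\,\min\Big\{1,\sqrt{\tfrac{1-\de}{\e}}\Big\}\le b^*\le C\,\min\Big\{1,\sqrt{\tfrac{1-\de}{\e}}\Big\}.
\]
\end{teo}

The construction is in Section~\ref{pf-law}. The strategy keeps an account, much as in the favor exchanges of M\"obius (2001). While the players cooperate, an apparent defection only moves an amount of order $\ga$ from the defector to her partner. Mistakes by the two players then tend to cancel, and debts are settled only when the account has drifted far enough.

\begin{cor}
Let $\e\ge\ga$, and let $b(s)\ge c_1b^*$ for some $c_1>0$. Then $\ell(h)\le (C/c_1)\sqrt{\e\ga}\,\log(1/\ga)$ at every history, and $s$ needs at least $c\,c_1\sqrt{\e/\ga}/\log(1/\ga)$ states.
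\end{cor}

This follows from Theorems~\ref{eff}, \ref{simple} and~\ref{law}. By Lemma~\ref{minloss}, every pure equilibrium loses at least $c\sqrt{\e\ga}$. The most robust strategies are thus within a logarithmic factor of the most efficient equilibria.

\subsection{Other games}

Noise does not make basins shrink in every game.

\begin{teo}\label{class}
Fix a generic stage game and a monitoring structure with full support and pairwise full rank. As $\de\to1$, exactly one of the following holds.
\begin{enumerate}
\item[(i)] $R<\underline u$. There is no pure equilibrium, and $b^*=0$.
\item[(ii)] The game is a social dilemma, and $b^*$ is of order $\sqrt{1-\de}$.
\item[(iii)] The efficient profile is a symmetric Nash equilibrium, or it is asymmetric and $R>\underline u$. Then $b^*$ is bounded away from zero.
\end{enumerate}
In cases (ii) and (iii), if $b(s_\de)/b^*$ is bounded away from zero, then the loss of $s_\de$ tends to zero uniformly over histories.
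\end{teo}

The proof is in Section~\ref{pf-class}. When the efficient profile is asymmetric, the players can repay debts by changing whose turn it is, and this wastes nothing. In a social dilemma every repayment requires leaving the efficient profile.

\section{Conclusions}

In the prisoners' dilemma, the evolutionary robustness that can be attained is governed by the expected number of mistakes in a match. If that number is bounded, some strategies repel invasions of a fixed size. If it is large, none does, and the largest basin falls with its square root. Comparing basins still selects cooperation, and at a fixed level of noise it selects strategies that tolerate individual mistakes and remember who made them. This agrees in spirit with the experiments of Fudenberg, Rand and Dreber (2012), in which lenient strategies did well under noise.

Our results are for two players and public signals. We have not determined the best constants in Theorem~\ref{law}, or whether the logarithm in Theorem~\ref{eff} is needed.

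\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{upper}}\label{pf-upper}

\subsubsection{A potential for continuation payoffs}

For $j=1,2$ define $X_j(h)=2\Lambda\ell(h)+R-V_j(h)$ in a social dilemma, and $X_j(h)=V_j(h)+2$ in any other game. In both cases $X_j$ is an affine function of $V$ that is nonnegative on feasible payoffs. Hence
\[
X_j(h)\ge\de E_{a(h)}X_j(hy)\ge0 .
\]
In both cases, too, a change in $V$ is no larger in the norm $\|\cdot\|$ than the corresponding change in $(X_1,X_2)$. In a social dilemma this follows from $X_1+X_2=(4\Lambda+1)\ell$ and $X_1-X_2=V_2-V_1$. There we also have $\Lambda\ell\le X_j\le3\Lambda\ell$.

Call $h$ \emph{$\theta$-quiet} if $|E_{a'}X_j(hy)-E_{a(h)}X_j(hy)|<\theta$ for both $j$ and every deviation $a'$ from $a(h)$. At such a history,
\begin{equation}\label{quiet}
\|\De(h,a')\|\le4\ga+2\theta .
\end{equation}
Our potential is $\Psi=\sqrt{X_1}+\sqrt{X_2}$.

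\begin{lem}\label{drop}
Let $\e\ge\ga$. Then $\Psi(h)-\de E_{a(h)}\Psi(hy)$ is nonnegative. If $h$ is not $\theta$-quiet, it is at least $\frac{\ga}{32B}\big(\theta\sqrt{\e/\ga}\big)^{1/2}$.
\end{lem}

\begin{proof}
Fix $j$. Write $X=X_j(hy)$, $E=E_{a(h)}$ and $m=EX$. Since $X_j(h)\ge\de m$ and $\sqrt\de-\de\ge\ga/4$,
\begin{equation}\label{two}
\sqrt{X_j(h)}-\de E\sqrt X\ \ge\ \tfrac{\ga}{4}\sqrt m+\tfrac12\big(\sqrt m-E\sqrt X\big),
\end{equation}
and both terms are nonnegative. Suppose that $m'=E_{a'}X$ satisfies $|m'-m|\ge\theta$. Then $m>0$ by full support. Put $\xi=\theta\sqrt{\e/\ga}\ge\theta$. If $m\ge\xi$, the first term of (\ref{two}) suffices.

Suppose $m<\xi$. By Definition~\ref{noise}(ii) and the convexity of $x\mapsto(\sqrt x-\sqrt m)^2$,
\[
2\sqrt m\,\big(\sqrt m-E\sqrt X\big)=E\big(\sqrt X-\sqrt m\big)^2\ge\frac\e B\big(\sqrt{m'}-\sqrt m\big)^2\ge\frac{\e\,\theta^2}{4B(m+\theta)}\ge\frac{\ga\xi}{8B}.
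\]
The second term of (\ref{two}) is therefore at least $\ga\sqrt\xi/(32B)$.
\end{proof}

\begin{lem}\label{minloss}
In a social dilemma with $\e\ge\ga$, if $(s,s)$ is a Nash equilibrium, then $\ell(h)\ge c\sqrt{\e\ga}$ at every history.
\end{lem}

\begin{proof}
Where $(\sC,\sC)$ is prescribed, a deviation to $\sD$ must lower the deviator's expected continuation payoff by at least $\ga(T-R)$. Such a history is not $\theta$-quiet for $\theta=\ga(T-R)/2$. Let $p=\ga E\sum_t\de^t\one\{a(h_t)=(\sC,\sC)\}$, starting from $h$. Summing Lemma~\ref{drop} gives
\[
2\sqrt{3\Lambda\ell(h)}\ge\Psi(h)\ge c\,p\,(\e\ga)^{1/4}.
\]
This proves the claim if $p\ge1/2$. Otherwise $\ell(h)\ge\ell_0/2$.
\end{proof}

\subsubsection{The handshake}

The next lemma holds in every stage game.

\begin{lem}\label{hand}
Let $0<\eta\le1/2$. For every sufficiently large $M$ there are $C$ and $\ga_0\in(0,1)$, depending only on $\eta$, $M$ and $B$, with the following property. Suppose that $\ga\le\ga_0\e$, that $h$ is asymmetric, and that $\rho>0$ satisfies
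\[
X_j(h)\le6\rho,\qquad X_j\ge\rho\ \text{ at all successors of }h\quad(j=1,2),\qquad \theta:=M\rho\sqrt{\ga/\e}\ \ge\ \ga .
\]
Let $\ell_h$ be the infimum of $\ell$ over the successors of $h$. Then there are $\sigma_1,\sigma_2$ with
\[
\Xi\le C\theta,\qquad G\ge\ell(h)-4\eta,\qquad G\ge(1-\eta)\ell_h-\eta\rho .
\]
\end{lem}

\begin{proof}
\emph{The mutants.} Choose $J>0$ such that $2\sum_{j\ge1}e^{-J/(2B^2)-j/(8B^2)}\le\eta/2$. Put
\[
N=\lceil4J+8B^2\log(1/\ga)\rceil\ \text{ if }\e>\sqrt\ga,\qquad N=\lceil4J+32B\rceil\ \text{ if }\e\le\sqrt\ga .
\]
Then $N\sqrt{\ga/\e}$ is at most $N\ga^{1/4}$ in the first case and at most $N\sqrt{\ga_0}$ in the second. Also $\ga\le\ga_0$. Given $M$, we can therefore take $\ga_0$ so small that
\begin{equation}\label{small}
12N\theta\le\eta\rho,\qquad 2N\ga\le\eta/4 .
\end{equation}

Starting at $h$, a \emph{trial} is held in every period whose history is $\theta$-quiet, until the procedure ends. Trials are assigned alternately to players 1 and 2. In a trial of player $i$, $\sigma_i$ deviates from $s$, the other mutant follows $s$, and the score is $f_i^{a(h_t)}(y_t)$. Between trials both follow $s$.

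Let $Z_i(j)$ be the sum of the first $j$ scores of player $i$. She \emph{passes} her $j$th trial if it is held and $Z_i(j)\ge j/2-J$. If a trial is failed, the procedure ends and both follow $s$ forever. If both players pass $N$ trials, it ends and they play a fixed efficient profile forever. Let $\tau$ be the first period of this efficient phase, with $\tau=\infty$ if it is never reached.

All these rules depend only on the public history, so trials and scores are defined whichever strategies are actually used. When applying (\ref{azuma}), we set the score of a trial that is never held equal to its mean.

\emph{A mutant meets an incumbent.} Under $P^{10}$, the scores of player 2 have conditional mean zero. By (\ref{azuma}), he passes his $j$th trial with probability at most
\begin{equation}\label{false}
e^{J/(2B^2)-j/(8B^2)} .
\end{equation}
(For $j<2J$ this bound exceeds one.) If he passes $j$ trials in all, at most $2j+2$ trials are held. The expected number of trials is thus bounded by a constant.

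We claim that $P^{10}(\tau<\infty)\le\ga$. If $\e>\sqrt\ga$, this is (\ref{false}) with $j=N$. If $\e\le\sqrt\ga$, passing requires $Z_2(N)\ge N/4$, so at least $N/(8B)\ge4$ scores must exceed $1/8$. By Chebyshev's inequality each does so with conditional probability at most $64B\e$. The probability is then at most $N^4(64B)^4\ga^2$, which is at most $\ga$ for small $\ga_0$.

By (\ref{quiet}), each trial contributes at most $6\theta$ to (\ref{tele}). Hence $\|V^{10}-V^{00}\|\le C\theta+4\ga\le C\theta$. The same argument applies to $P^{01}$, so $\Xi\le C\theta$.

\emph{Two mutants meet.} Under $P^{11}$, all scores have conditional mean one. By (\ref{azuma}) and the choice of $J$, some trial is failed with probability at most $\eta/2$.

It remains to bound the time spent waiting. Let $\tau'\le\infty$ be the first period after the procedure ends. In a period $t<\tau'$ without a trial, both players follow $s$ and $h_t$ is not $\theta$-quiet. By Lemma~\ref{drop},
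\[
\Psi(h_t)-\de E[\Psi(h_{t+1})\mid h_t]\ge\ga\sqrt{M\rho}/(32B).
\]
In a trial with profile $a'$, put $m=E_{a(h_t)}X_j(h_ty)\ge\rho$. Then
\[
\de E_{a'}\sqrt{X_j(h_ty)}\le\de\sqrt{m+\theta}\le\sqrt{X_j(h_t)}+\theta/(2\sqrt\rho),
\]
so the same difference is at least $-\theta/\sqrt\rho$. There are at most $2N$ trials. Multiplying by $\de^t$, summing, and using (\ref{small}),
\[
\frac{\sqrt{M\rho}}{32B}\;\ga\,E\sum_{t<\tau',\ \text{no trial}}\de^t\ \le\ \Psi(h)+\frac{2N\theta}{\sqrt\rho}\ \le\ 6\sqrt\rho .
\]
Therefore $E[1-\de^{\tau'}]\le192B/\sqrt M+2N\ga\le\eta/2$ for large $M$. Since $\tau=\tau'$ unless a trial is failed, $E\de^\tau\ge1-\eta$.

The loss is at most $4$ in every period and is zero from $\tau$ on. So $\ell(V^{11})\le4\eta$, which is the first bound on $G$. Finally, (\ref{tele}) and (\ref{small}) give
\[
G\ge E[\de^\tau\ell(h_\tau)]-12N\theta\ge(1-\eta)\ell_h-\eta\rho .\qedhere
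\]
\end{proof}

\subsubsection{Conclusion of the proof}

Let $b(s)>0$. Since $b(s)\le1$, we may assume that $\ga/\e$ is below any given constant. Asymmetric histories exist, as noted in the proof of Theorem~\ref{eff}. Let $\ell_*$ be the infimum of $\ell$ over them. By Lemma~\ref{minloss}, $\ell_*\ge c\sqrt{\e\ga}$.

Choose an asymmetric $h$ with $\ell(h)\le2\ell_*$, and put $\rho=\Lambda\ell_*$ and $\eta=1/(4\Lambda)$. Then $X_j(h)\le6\rho$, and $X_j\ge\rho$ at all successors of $h$. Moreover $\theta=M\rho\sqrt{\ga/\e}\ge cM\ga\ge\ga$ for large $M$. Lemma~\ref{hand} provides mutants with $G\ge\ell_*/2$ and $\Xi\le C\ell_*\sqrt{\ga/\e}$. By Lemma~\ref{invade}, $b(s)\le\Xi/G\le C\sqrt{\ga/\e}$. \qed

\begin{obs}\label{mixed}
Fix the tremble probability $\e$ in the prisoners' dilemma. Then the bound $K\le C\sqrt\ga$, with $C$ depending on $\e$, also holds when $s$ assigns a mixed action to each history and $K$ is any number such that no single mutant with share at most $K$ earns strictly more than $s$. Lemma~\ref{invade} uses only this weak property. Treat the signals as having noise level $1$ with a large $B$, and let a deviation replace one player's mixed action by a pure one.

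Two changes are needed. In a trial, the mutant chooses an action to which $s$ gives probability at most $1/2$. Her score is the affine function of the indicator that this action is implemented which has mean $0$ under $s$ and mean $1$ under the mutant. It is bounded by $2/(1-2\e)$. In Lemma~\ref{minloss}, we count the periods in which each player chooses $\sC$ with probability at least $1-\alpha$, for a small fixed $\alpha$. In these periods switching to $\sD$ raises the stage payoff by at least $(T-R)/2$, and in the others the loss is at least $\alpha\ell_0$.
\end{obs}

\subsection{Proof of Theorem~\ref{simple}}\label{pf-simple}

Assume $b(s)>0$, so that $(s,s)$ is an equilibrium. Let $\bar\ell=\sup_h\ell(h)$. By Theorem~\ref{eff}, it suffices to show that $\bar\ell\ge c\e$ in the first case and $\bar\ell\ge c\e/k$ in the second. Write $a^*=(\sC,\sC)$ and $a'=(\sD,\sC)$.

Let $s$ be symmetric, so that $V_1=V_2$, and put $\ell_*=\inf_h\ell(h)$. If $a(h)\ne a^*$, then $\ell(h)\ge\ga\ell_0+\de\ell_*$. If $a(h)=a^*$, equilibrium requires $\de\,(E_{a'}\ell(hy)-E_{a^*}\ell(hy))\ge2\ga(T-R)$. By Definition~\ref{noise}(ii),
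\[
\ell(h)-\de\ell_*=\de E_{a^*}[\ell(hy)-\ell_*]\ge\frac{\e\de}{B}E_{a'}[\ell(hy)-\ell_*]\ge\frac{2\ga\e(T-R)}{B}.
\]
Taking the infimum over $h$ gives $\ell_*\ge c\e$.

Now let $s$ have $k$ states. Since $V_1(h)$ is the value of a best reply to the opponent's continuation strategy, it takes at most $k$ values. Put $m(h)=E_{a(h)}V_1(hy)$. When $a(h)=a^*$, we have $m(h)=(V_1(h)-\ga R)/\de$, which is one of $k$ numbers $m_1,\dots,m_k$. At those histories, as above, $E_{a^*}|V_1(hy)-m(h)|\ge\ga\e(T-R)/B$.

Let $\psi(v)=\sum_j|v-m_j|$, which is $k$-Lipschitz. By (\ref{vertex}), $|m(h)-V_1(h)|\le2\ga\Lambda[\bar\ell+\ell(g(a(h)))]$. Applying Jensen's inequality to each term of $\psi$,
\[
E_{a(h)}\psi(V_1(hy))-\psi(V_1(h))\ge\frac{\ga\e(T-R)}B\,\one\{a(h)=a^*\}-2k\ga\Lambda\big[\bar\ell+\ell(g(a(h)))\big].
\]
Take expectations along the play of $(s,s)$ and average over $n$ periods. As $n\to\infty$, the left side tends to zero. The average of $E\ell(g(a_t))$ is at most $\bar\ell+o(1)$, because $\ga E\ell(g(a_t))=E\ell(h_t)-\de E\ell(h_{t+1})$. So either $\bar\ell>\ell_0/2$, or $a^*$ has frequency at least $1/2-o(1)$ and $\e(T-R)/(2B)\le4k\Lambda\bar\ell$. In both cases $\bar\ell\ge c\e/k$. \qed

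\subsection{Proof of Theorem~\ref{law}}\label{pf-law}

\subsubsection{Accounts and transfers}

From here on $|\cdot|$ is the Euclidean norm, $\kappa=\ga/\de$, and $v^*=(R,R)$. We will choose a small constant $\alpha$, then a large constant $M$, and then $\de_0$. In the estimates below, $c$ and $C$ do not depend on $M$.

Let $W\subset\RR^2$ be bounded. Suppose that to every $v\in W$ we assign a profile $a$ and a transfer $x:Y\to\RR^2$ with $E_ax=0$, in such a way that
\begin{equation}\label{update}
w(y):=v+\kappa\,\big(v-g(a)+x(y)\big)\in W\qquad\text{for all }y .
\end{equation}
Start with an account in $W$, play the assigned profile, and update the account by (\ref{update}). Since $v=\ga g(a)+\de E_aw$ and $W$ is bounded, the account always equals the continuation payoff. Consequently
\begin{equation}\label{effect}
\De(h,a')=\ga\,\big[g(a')-g(a)+E_{a'}x\big].
\end{equation}

Let $\la$ be a unit vector and $e_1,e_2$ the standard basis. For $j\ne i$, put $t^i=3\big(e_i-(\la_i/\la_j)e_j\big)$ if $|\la_j|\ge\alpha$, and $t^i=0$ otherwise. Define
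\[
x^0(y)=-f_1^a(y)\,t^1-f_2^a(y)\,t^2 .
\]
Then
\begin{equation}\label{x0}
\la\cdot x^0=0,\qquad E_ax^0=0,\qquad |x^0|\le C,\qquad E_a|x^0|^2\le C\e .
\end{equation}
Whenever $|\la_j|<\alpha$, we will choose $a$ so that $a_i$ is the best reply to $a_j$. Every deviation by $i$ then satisfies
\begin{equation}\label{strict}
g_i(a')-g_i(a)+E_{a'}x_i^0\le-\beta,
\end{equation}
where $\beta>0$ is the smaller of $1$ and the least gap between two entries of $u$.

\subsubsection{The strategy}

Assign a profile to each unit vector $\la$ as follows.
\begin{enumerate}
\item[(a)] If $|\la_j|<\alpha$ and $\la_i>0$, player $i$ plays $\sD$ and player $j$ plays $\sC$.
\item[(b)] If $|\la_j|<\alpha$ and $\la_i<0$, player $j$ plays a fixed action that holds $i$ to $\underline u$, and $i$ plays the best reply.
\item[(c)] For the remaining $\la$ with $\la_1+\la_2\ge\alpha$, play $(\sC,\sC)$.
\item[(d)] For all other $\la$, play $(\sD,\sC)$, $(\sC,\sD)$ or $(\sD,\sD)$ according as $\la_1>\la_2$, $\la_1<\la_2$ or $\la_1=\la_2$.
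\end{enumerate}
For small $\alpha$, in cases (a), (b) and (d),
\begin{equation}\label{push}
\la\cdot(g(a)-v^*)\ge c .
\end{equation}
In (a) this follows from $T>R$, and in (b) from $R>\underline u$. In (d) the left side is $\sqrt2\,(R-u(\sD,\sD))$ if $\la_1=\la_2$. Otherwise it is
\[
\tfrac12|\la_1-\la_2|(T-S)-\tfrac12(\la_1+\la_2)(2R-T-S),
\]
where $\la_1+\la_2<\alpha$ and $(\la_1-\la_2)^2+(\la_1+\la_2)^2=2$.

Let $r=M(\ga+\sqrt{\e\ga})$, and let $W$ be the closed disc with radius $r$ and center $z=v^*-(2r/\alpha)(1,1)$. Given $v\in W$, let $p=|v-z|$. Take $\la=(1,1)/\sqrt2$ if $p\le r/2$, and $\la=(v-z)/p$ otherwise. Use the profile assigned to $\la$ and the transfer
\[
x=x^0+x^1,\qquad x^1(y)=-\frac{6\kappa}{r}\big(|x^0(y)|^2-E_a|x^0|^2\big)\,\la .
\]
The term $x^1$ bends the transfers along the boundary of the disc. Since $\kappa/r\le2/M$, for large $M$ we have
\[
|x^1|\le\beta/2,\qquad |x^1|^2\le|x^0|^2+E_a|x^0|^2 .
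\]
By (\ref{effect}) and (\ref{strict}), condition (\ref{margin}) then holds with constants $\beta/2$ and $C$.

We verify (\ref{update}). If $p\le r/2$, then $|w-v|\le C\kappa\le r/2$ for large $M$. Suppose $p>r/2$, and put $d=g(a)-v$, so that $w-z=p\la+\kappa(x-d)$. We have
\[
|x-d|^2\le6|x^0|^2+3E_a|x^0|^2+3|d|^2,\qquad 2p\kappa\,\la\cdot x\le\kappa^2\big(12E_a|x^0|^2-6|x^0|^2\big).
\]
The terms in $|x^0(y)|^2$ cancel, and (\ref{x0}) gives
\begin{equation}\label{disc}
|w-z|^2-p^2\le-2p\kappa\,\la\cdot d+C\kappa^2\big(\e+|d|^2\big).
\end{equation}
In case (c), $\la\cdot d=(2r/\alpha)(\la_1+\la_2)-p\ge r$ and $|d|\le Cr$. The right side of (\ref{disc}) is at most $-\kappa r^2+C\kappa^2(\e+r^2)$. This is negative for large $M$ and small $\ga$, because $r^2\ge M^2\e\ga$. In the other cases, $|v-v^*|\le Cr$ tends to zero with $\ga$, so (\ref{push}) gives $\la\cdot d\ge c$, and $|d|\le C$. The right side is at most $-c\kappa r+C\kappa^2$, which is negative because $r\ge M\ga$. Thus $w(y)\in W$ for every $y$.

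All these rules commute with exchanging the players. If the account starts at $z$, the account at $\hat h$ is therefore the mirror image of the account at $h$, and both players are following one strategy $s$. Its loss is at most $Cr$ after every history. With $M$ now fixed, Theorem~\ref{suff} gives $b(s)\ge c\ga/(\ga+\sqrt{\e\ga})$. The upper bound is Theorem~\ref{upper}. \qed

\subsection{Proof of Theorem~\ref{class}}\label{pf-class}

Here $\e=1$, and constants may depend on the monitoring structure. The three cases are exclusive and exhaustive by genericity. Against a pure strategy a player can secure $\underline u$ in every period, so a pure equilibrium requires $R\ge\underline u$. With Lemma~\ref{invade}, this proves (i). Case (ii), including its efficiency statement, follows from Theorems~\ref{eff} and~\ref{law}. If the efficient profile is a symmetric Nash equilibrium, Theorem~\ref{suff} applies with $\bar\ell=0$ to the strategy that always plays it.

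Two things remain: existence when the efficient profile is asymmetric, and efficiency in case (iii).

\subsubsection{Asymmetric efficient profiles}

Let the efficient payoffs be $(R+q,R-q)$ and its mirror image, with $q>0$. Fix any symmetric profile $a^0$. It pays each player less than $R$. Assign profiles to unit vectors as follows.
\begin{itemize}
\item If $|\la_j|<\alpha$ and $\la_i>0$, use the profile that maximizes $g_i$. It pays $i$ at least $R+q$, and $i$ plays a best reply.
\item If $|\la_j|<\alpha$ and $\la_i<0$, use rule (b) above.
\item If $|\la_1-\la_2|<\alpha$ and $\la_1+\la_2<0$, use $a^0$.
\item Otherwise use the efficient profile that favors the player with the larger $\la_i$, breaking ties arbitrarily. Then $\la\cdot(g(a)-v^*)=q|\la_1-\la_2|$.
\end{itemize}
Call $\la$ \emph{critical} if $|\la_1-\la_2|<\alpha$ and $\la_1+\la_2>0$. For small $\alpha$, (\ref{push}) holds at every $\la$ that is not critical.

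Define
\[
\xi=\frac{v_1-v_2}{\kappa M},\qquad \zeta=\frac{\ell(v)}{\kappa M}-2,\qquad \Phi(v)=\zeta^2+\ga\cosh\xi,\qquad W=\{\Phi\le1\}.
\]
On $W$ we have $\kappa M\le\ell(v)\le3\kappa M$ and $|\xi|\le\log(2/\ga)$. So $W$ shrinks to $v^*$ as $\ga\to0$. For $v\in W$ put
\[
n=\ga\sinh\xi\,(1,-1)-2\zeta\,(1,1),\qquad p=\ga|\sinh\xi|\le1 .
\]
Then $|n|\le4$ and $\ga\cosh\xi\le p+\ga$. Take $\la=n/|n|$, or any unit vector if $n=0$, and use the transfer $x^0$. Condition (\ref{margin}) follows from (\ref{effect}) and (\ref{strict}).

Write $w=v+\kappa k$, where $k=v-g(a)+x^0(y)$ satisfies $|k|\le C$. Since $n\cdot x^0=0$, Taylor's theorem gives, for large $M$,
\begin{equation}\label{taylor}
\Phi(w)-\Phi(v)\le\frac{n\cdot(v-g(a))}{M}+\frac{(k_1+k_2)^2+C(p+\ga)}{M^2}.
\end{equation}
If $\Phi(v)\le1/2$, then $\Phi(w)\le1/2+C/M\le1$. Suppose $\Phi(v)>1/2$. Then $\zeta^2>1/4$ or $p>1/4-\ga$, so $|n|\ge1/8$ for small $\ga$. If $\la$ is not critical, (\ref{push}) bounds the right side of (\ref{taylor}) by $-c/M+C/M^2$, which is negative.

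If $\la$ is critical, then $p=|n||\la_1-\la_2|/2\le2\alpha$. For small $\alpha$ and $\ga$ this forces $\zeta^2>1/4$, and $\la_1+\la_2>0$ gives $\zeta<-1/2$. The profile is efficient and favors the player with the larger $v_i$. Hence, for small $\ga$,
\[
n\cdot(v-g(a))=p\,(|v_1-v_2|-2q)+2\zeta\,\ell(v)\le-qp-\kappa M .
\]
Next, $\la\cdot x^0=0$ and $|\la_1-\la_2|\le16p$ imply $|x_1^0+x_2^0|\le Cp$. So $|k_1+k_2|\le3\kappa M+Cp$. The right side of (\ref{taylor}) is then at most
\[
-\frac{qp}{M}-\kappa+18\kappa^2+\frac{C(p+\ga)}{M^2},
\]
which is negative for large $M$ and small $\ga$. This proves (\ref{update}).

It remains to give the two players different roles. While the history is symmetric, they play $a^0$. Let $p_0>0$ be the probability of an asymmetric signal under $a^0$, and put $f=f_1^{a^0}$, $L_0=3+3/p_0$ and $z_0=R-\kappa M$. At the first asymmetric signal $y$, open the account at
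\[
w(y)=(z_0,z_0)-\kappa L_0\big(f(y)-f(\hat y)\big)(1,-1).
\]
This point has $\zeta=0$ and $|\xi|\le4BL_0/M$, so it lies in $W$ for large $M$. Also, $w(\hat y)$ is the mirror image of $w(y)$. From each pair $\{y,\hat y\}$ select one signal, and use the rules above after it and their mirror image after the other. This defines a single strategy $s$.

Under $a^0$ the difference $f(y)-f(\hat y)$ has mean zero. The value $v_0$ at symmetric histories therefore solves $v_0=\ga u(a^0)+\de[(1-p_0)v_0+p_0z_0]$, which gives $|v_0-z_0|\le3\ga/p_0$. When player 1 deviates, that difference has mean one. Her payoff changes by at most $\ga(2+3/p_0-L_0)=-\ga$, and her opponent's changes by at most $C\ga$ in absolute value. Player 2 is symmetric. Thus (\ref{margin}) holds at all histories and, with $M$ fixed, the loss is at most $C\ga$. By Theorem~\ref{suff}, $b(s)\ge c$.

\subsubsection{Efficiency in case (iii)}

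Fix $\eta\in(0,1/2]$. Here $X_j=V_j+2\in[1,3]$, so for small $\ga$ Lemma~\ref{hand} applies with $\rho=1$ at every asymmetric history. Together with Lemma~\ref{invade}, it gives
\[
b(s)\,(\ell(h)-4\eta)\le C_\eta\sqrt\ga .
\]
Since $b(s_\de)$ is bounded away from zero and $\eta$ is arbitrary, the loss tends to zero uniformly over asymmetric histories. By full support, play leaves the symmetric histories with probability bounded below in each period. The loss at a symmetric history thus exceeds the supremum over asymmetric ones by at most $C\ga$. \qed

\section*{References}

\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Abreu, D., P. Milgrom and D. Pearce (1991). Information and timing in repeated partnerships. \emph{Econometrica} 59, 1713--1733.

Abreu, D., D. Pearce and E. Stacchetti (1990). Toward a theory of discounted repeated games with imperfect monitoring. \emph{Econometrica} 58, 1041--1063.

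Bendor, J. and P. Swistak (1997). The evolutionary stability of cooperation. \emph{American Political Science Review} 91, 290--307.

Boyd, R. (1989). Mistakes allow evolutionary stability in the repeated prisoner's dilemma game. \emph{Journal of Theoretical Biology} 136, 47--56.

Boyd, R. and J. Lorberbaum (1987). No pure strategy is evolutionarily stable in the repeated prisoner's dilemma game. \emph{Nature} 327, 58--59.

Dal B\'o, P. and E. R. Pujals (2012). The evolutionary robustness of forgiveness and cooperation. arXiv:1205.0958, revised version.

Fudenberg, D., D. Levine and E. Maskin (1994). The folk theorem with imperfect public information. \emph{Econometrica} 62, 997--1039.

Fudenberg, D. and E. Maskin (1990). Evolution and cooperation in noisy repeated games. \emph{American Economic Review} 80, 274--279.

Fudenberg, D. and E. Maskin (1993). Evolution and repeated games. Manuscript.

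Fudenberg, D., D. Rand and A. Dreber (2012). Slow to anger and fast to forgive: cooperation in an uncertain world. \emph{American Economic Review} 102, 720--749.

Garc\'ia, J. and M. van Veelen (2016). In and out of equilibrium I: evolution of strategies in repeated games with discounting. \emph{Journal of Economic Theory} 161, 161--189.

H\"orner, J. and S. Takahashi (2016). How fast do equilibrium payoff sets converge in repeated games? \emph{Journal of Economic Theory} 165, 332--359.

M\"obius, M. (2001). Trading favors. Manuscript.

Nowak, M. A. (2026). Simple evolution drives direct reciprocity to maximum payoff in social dilemmas. arXiv:2608.06147.

Radner, R., R. Myerson and E. Maskin (1986). An example of a repeated partnership game with discounting and with uniformly inefficient equilibria. \emph{Review of Economic Studies} 53, 59--69.

Robson, A. (1990). Efficiency in evolutionary games: Darwin, Nash and the secret handshake. \emph{Journal of Theoretical Biology} 144, 379--396.

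Sugaya, T. and A. Wolitzky (2023). Monitoring versus discounting in repeated games. \emph{Econometrica} 91, 1727--1761.

\endgroup

\end{document}
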